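\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\V}[1]{\vec{#1}}
\newcommand{\Ap}[1]{[#1]_{\mathrm{A}_p}}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}

\title[Matrix weighted Poincar\'e and Sobolev inequalities]{A short proof of the matrix weighted Poincar\'e and Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 26D10, 46E35}
\keywords{Matrix $A_p$ weights, Poincar\'e inequalities, Sobolev inequalities, reverse H\"older inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Poincar\'e and Sobolev inequalities with gains for matrix A$_p$ weights, due to Isralowitz and Moen. It uses only the scalar reverse H\"older inequality, the submultiplicativity of the operator norm, and the fundamental theorem of calculus. We obtain a gain of the same order as theirs, and we lower the constant to $\Ap{W}^{1/p}$, which is optimal. No estimate depends on the size of the matrices.
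\end{abstract}

\maketitle

\section{Introduction}

For a smooth function $u$ on a cube $Q\subset\Rd$, with mean $u_Q$, Poincar\'e's inequality reads
\[
\left(\avg{Q}|u(x)-u_Q|^p\,dx\right)^{\frac1p}\lesssim |Q|^{\frac1d}\left(\avg{Q}|\nabla u(x)|^p\,dx\right)^{\frac1p}.
\]
When $p>1$ one may raise the exponent on the left and lower the one on the right, and much of elliptic regularity theory rests on this gain. Fabes, Kenig, and Serapioni \cite{FKS} found versions with a scalar A$_p$ weight and applied them to degenerate elliptic equations. Isralowitz and Moen \cite{IM} found versions with a matrix weight and applied them to degenerate elliptic systems. Our purpose is to give a simple proof of their inequalities.

A matrix weight is a locally integrable function $W$ on $\Rd$ whose values are, almost everywhere, positive definite $n\times n$ matrices. For $1<p<\infty$ it is a matrix A$_p$ weight if
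\begin{equation}\label{Ap}
\Ap{W}=\sup_Q\,\avg{Q}\left(\avg{Q}\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}\,dy\right)^{\frac{p}{p'}}dx<\infty,
\end{equation}
where $Q$ ranges over cubes and $\|\cdot\|$ is the operator norm. The class was introduced by Treil and Volberg \cite{TV}, Nazarov and Treil \cite{NT}, and Volberg \cite{V}. The form \eqref{Ap} is due to Roudenko \cite{R}.

In the following two theorems $\V f$ takes values in $\C^n$ and $D\V f$ is its Jacobian matrix. The constant $c_d$ depends only on $d\geq1$, and the constants implicit in $\approx$ and $\lesssim$ depend only on $d$ and $p$.

\begin{theorem}\label{Sob}
Let $1<p<\infty$ and let $W$ be a matrix A$_p$ weight. There is $\epsilon\approx\Ap{W}^{-\max\{1,\frac{p'}{p}\}}$ such that, for every cube or ball $Q$ and every $\V f\in C^1_0(Q)$,
\begin{multline*}
\left(\avg{Q}|W^{\frac1p}(x)\V f(x)|^{p+\epsilon}\,dx\right)^{\frac1{p+\epsilon}}\\
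\leq c_d\Ap{W}^{\frac1p}\,|Q|^{\frac1d}\left(\avg{Q}\|W^{\frac1p}(x)D\V f(x)\|^{p-\epsilon}\,dx\right)^{\frac1{p-\epsilon}}.
\end{multline*}
\end{theorem}

\begin{theorem}\label{Poin}
With $p$, $W$ and $\epsilon$ as above, for every cube or ball $Q$ and every $\V f\in C^1(Q)$,
\begin{multline*}
\left(\avg{Q}|W^{\frac1p}(x)(\V f(x)-\V f_Q)|^{p+\epsilon}\,dx\right)^{\frac1{p+\epsilon}}\\
\leq c_d\Ap{W}^{\frac1p}\,|Q|^{\frac1d}\left(\avg{Q}\|W^{\frac1p}(x)D\V f(x)\|^{p-\epsilon}\,dx\right)^{\frac1{p-\epsilon}}.
\end{multline*}
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{IM}. There $d\geq2$, the gain $\epsilon$ has the same order, and the power of $\Ap{W}\geq1$ in the constant is $\max\{1+\frac{2p'}{p},2+\frac{p'}{p}\}$. For $p=2$, then, $[W]_{\mathrm A_2}^3$ becomes $[W]_{\mathrm A_2}^{1/2}$. Isralowitz and Moen expected that their constant could be improved when $\epsilon=0$. It turns out that one can reach the best power of $\Ap{W}$ and keep the gain.

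The proof in \cite{IM} uses reducing operators, shifted dyadic grids, two stopping time arguments, and interpolation for a matrix weighted fractional maximal operator, and it treats $p>d$ separately by duality. We replace all of this by two observations. First, the kernel in \eqref{Ap} is submultiplicative, so the scalar reverse H\"older inequality can be applied to it in one variable and then in the other. Second, the inequalities are subcritical. The contribution of the scale $r$ carries a factor $r$ from the derivative, while the change of exponents costs less than $r^{-1/2}$. The scales can therefore be added by the triangle inequality.

Both observations have precedents. Summing subcritical estimates over scales is classical; see \cite[Lemmas 7.12 and 7.16]{GT}, whose second lemma is the model for our Lemma \ref{Rep}. The closest earlier argument that we know is the subcritical case of the scalar two weight inequality of Lorist and Wagenaar \cite[Section 4]{LW}. The power $\frac1p$ appears for scalar weights in the work of P\'erez and Rela \cite{PR}. Lemma \ref{Scalar} is a variant of the fact that $|W^{\frac1p}\V e|^p$ is a scalar A$_p$ weight for each $\V e\neq0$; see \cite{G}, and \cite{BHYY,HLYY} for related statements about matrix multiples and operator weights. Lemma \ref{Bump} is a quantitative form of the known self-improvement of \eqref{Ap}, which is usually obtained through reducing operators \cite{G,CP}. Bounds for averaging operators akin to Lemma \ref{Avg} are in \cite{CMR,CIM}. What we add is the direct derivation of Lemma \ref{Bump} from submultiplicativity, and the observation that this lemma is enough for Theorems \ref{Sob} and \ref{Poin}.

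Recent work on matrix weighted inequalities of this type concerns different statements. Cruz-Uribe, Laukkarinen, and Moen \cite{CLM} and Yang, Yuan, and Zhang \cite{YYZ} treat the critical Sobolev inequality on $\Rd$ for matrix A$_{p,q}$ weights, by convex body domination and by stopping times adapted to convex sets, respectively. Li, Yang, and Yuan \cite{LYY} prove Poincar\'e type inequalities for Haj\l asz gradients defined through reducing operators. Our proof does not rely on any of the results cited above.

The paper is arranged as follows. Section \ref{Prelim} fixes notation and recalls, with its proof, the scalar reverse H\"older inequality. Section \ref{Averaging} contains the estimate at a single scale, and Section \ref{Main} deduces Theorems \ref{Sob} and \ref{Poin}. The examples in Section \ref{Sharp}, which are not needed for the proof, show that the dependence on $\Ap{W}$ is optimal.

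\section{Preliminaries}\label{Prelim}

Cubes have sides parallel to the axes, $aQ$ is the concentric dilate of $Q$ by the factor $a$, and $u_E=\avg{E}u$. Functions in $C_0^1(Q)$ have compact support in the interior of $Q$. A scalar weight $w$ is in A$_r$, $1<r<\infty$, if
\[
[w]_{\mathrm A_r}=\sup_Q\,w_Q\left(\avg{Q}w^{-\frac1{r-1}}\,dx\right)^{r-1}<\infty .
\]
By H\"older's inequality, $[w]_{\mathrm A_r}\geq1$.

The only fact about weights that we need is the reverse H\"older inequality of Coifman and Fefferman \cite{CF}. It is well known in the form below (see \cite[Theorem 2.3]{HP} for a refinement). For completeness we repeat the classical argument, keeping track of the constants.

\begin{lemma}\label{RH}
If $w\in\mathrm A_r$ and $0<\delta\leq2^{-d-r-2}[w]_{\mathrm A_r}^{-1}$, then for every cube $Q$,
\[
\avg{Q}w^{1+\delta}\,dx\leq2\,(w_Q)^{1+\delta}.
\]
\end{lemma}

\begin{proof}
Put $\beta=2^{1-r}[w]_{\mathrm A_r}^{-1}<1$. Chebyshev's inequality for $w^{-\frac1{r-1}}$ shows that $w>\beta w_P$ on at least half of each cube $P$. Given $\lambda>w_Q$, let $P_j$ be the maximal dyadic subcubes of $Q$ with $w_{P_j}>\lambda$. They satisfy $w_{P_j}\leq2^d\lambda$ and cover almost all of $Q\cap\{w>\lambda\}$, so
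\[
\int_{Q\cap\{w>\lambda\}}w\,dx\leq2^d\lambda\sum_j|P_j|\leq2^{d+1}\lambda\,|Q\cap\{w>\beta\lambda\}|.
\]
For $\lambda\leq w_Q$ the left side is at most $w_Q|Q|$. Multiplying by $\delta\lambda^{\delta-1}$ and integrating over $0<\lambda<N$, we see that the finite number $J=\int_Qw\min\{w,N\}^\delta\,dx$ satisfies
\[
J\leq(w_Q)^{1+\delta}|Q|+2^{d+1}\delta\int_Q\min\{w/\beta,N\}^{1+\delta}\,dx
\leq(w_Q)^{1+\delta}|Q|+2^{d+1}\delta\beta^{-1-\delta}J.
\]
Since $\delta\leq2^{-d-3}\beta$ and $\beta^{-\delta}\leq\beta^{-\beta}<2$, the last term is at most $J/2$. Absorb it and let $N\to\infty$.
\end{proof}

\section{Bounds for averaging operators}\label{Averaging}

Fix $1<p<\infty$ and a matrix A$_p$ weight $W$. After a change on a null set, $W$ is positive definite everywhere. Let
\[
K(x,y)=\|W^{\frac1p}(x)W^{-\frac1p}(y)\|.
\]
Then $0<K<\infty$, and the submultiplicativity of the operator norm gives
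\begin{equation}\label{submult}
K(x,z)\leq K(x,y)K(y,z),\qquad x,y,z\in\Rd.
\end{equation}
Apart from \eqref{Ap}, this is all that we use about $K$ in this section.

\begin{lemma}\label{Scalar}
Let $\phi:\Rd\to(0,\infty)$ be measurable, with $\phi(x)\leq K(x,y)\phi(y)$ for all $x$ and $y$. Then
\[
\Ap{\phi^p}\leq\Ap{W}\qquad\text{and}\qquad[\phi^{-p'}]_{\mathrm A_{p'}}\leq\Ap{W}^{\frac{p'}{p}}.
\]
\end{lemma}

\begin{proof}
For every cube $Q$, the hypothesis and \eqref{Ap} give
\[
\left(\avg{Q}\phi^p\right)\left(\avg{Q}\phi^{-p'}\right)^{\frac p{p'}}
=\avg{Q}\left(\avg{Q}\Big(\frac{\phi(x)}{\phi(y)}\Big)^{p'}dy\right)^{\frac p{p'}}dx\leq\Ap{W}.
\]
This is the first claim, and its power $p'/p$ is the second.
\end{proof}

By \eqref{submult} the lemma applies to $\phi=K(\cdot,z)$, so $\Ap{W}\geq1$. Define exponents $1<s<p<q$ by
\begin{equation}\label{qs}
\begin{aligned}
q&=p(1+\delta_1),&\qquad\delta_1&=2^{-d-p-2}\Ap{W}^{-1},\\
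s'&=p'(1+\delta_2),&\qquad\delta_2&=2^{-d-p'-2}\Ap{W}^{-\frac{p'}{p}}.
\end{aligned}
\end{equation}
Both $\delta_1$ and $\delta_2$ are at most $2^{-d-3}$, and therefore
\begin{equation}\label{theta}
\theta:=d\Big(\frac1s-\frac1q\Big)=d\Big(\frac1{p'}-\frac1{s'}+\frac1p-\frac1q\Big)\leq d\Big(\frac{\delta_2}{p'}+\frac{\delta_1}{p}\Big)<\frac12.
\end{equation}

We now raise both exponents in \eqref{Ap}, at the cost of a factor $2$.

\begin{lemma}\label{Bump}
For every cube $Q$,
\[
\left(\avg{Q}\left(\avg{Q}K(x,y)^{s'}\,dy\right)^{\frac q{s'}}dx\right)^{\frac1q}\leq2\Ap{W}^{\frac1p}.
\]
\end{lemma}

\begin{proof}
For $z\in\Rd$ set
\[
\Phi(z)=\left(\avg{Q}K(z,y)^{p'}\,dy\right)^{\frac1{p'}}.
\]
Fix $z$. Since $K(z,y)\leq K(z,x)K(x,y)$, Lemma \ref{Scalar} applies to $\phi=1/K(z,\cdot)$. Thus $K(z,\cdot)^{p'}$ is an A$_{p'}$ weight with characteristic at most $\Ap{W}^{p'/p}$. In particular $\Phi(z)<\infty$, and Lemma \ref{RH} with $\delta=\delta_2$ gives
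\begin{equation}\label{inner}
\left(\avg{Q}K(z,y)^{s'}\,dy\right)^{\frac1{s'}}\leq2^{\frac1{p'}}\Phi(z).
\end{equation}
Next, taking $L^{p'}$ averages over $z\in Q$ in \eqref{submult} gives $\Phi(x)\leq K(x,y)\Phi(y)$. So Lemma \ref{Scalar} also applies to $\Phi$, and $\Ap{\Phi^p}\leq\Ap{W}$. By Lemma \ref{RH} with $\delta=\delta_1$, and then \eqref{Ap},
\begin{equation}\label{outer}
\left(\avg{Q}\Phi^q\,dx\right)^{\frac1q}\leq2^{\frac1p}\left(\avg{Q}\Phi^p\,dx\right)^{\frac1p}\leq2^{\frac1p}\Ap{W}^{\frac1p}.
\end{equation}
The lemma follows from \eqref{inner} and \eqref{outer}.
\end{proof}

For $r>0$ and a measurable scalar function $g\geq0$, define the average at scale $r$ by
\[
T_rg(x)=\frac1{r^d}\int_{|y-x|\leq r}K(x,y)g(y)\,dy.
\]

\begin{lemma}\label{Avg}
For every $r>0$,
\[
\|T_rg\|_{L^q(\Rd)}\leq2\cdot9^d\,\Ap{W}^{\frac1p}\,r^{-\theta}\,\|g\|_{L^s(\Rd)}.
\]
\end{lemma}

\begin{proof}
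Tile $\Rd$ by cubes $P$ of side length $r$. For $x\in P$, H\"older's inequality gives
\[
T_rg(x)\leq3^d\left(\avg{3P}K(x,y)^{s'}\,dy\right)^{\frac1{s'}}|3P|^{-\frac1s}\|g\|_{L^s(3P)}.
\]
Apply Lemma \ref{Bump} on $3P$. As $|3P|^{\frac1q-\frac1s}\leq r^{-\theta}$, we get
\[
\|T_rg\|_{L^q(P)}\leq2\cdot3^d\,\Ap{W}^{\frac1p}\,r^{-\theta}\,\|g\|_{L^s(3P)}.
\]
Now take the $\ell^q$ norm over $P$. Since $s<q$ and almost every point lies in $3^d$ of the cubes $3P$,
\[
\Big(\sum_P\|g\|_{L^s(3P)}^q\Big)^{\frac1q}\leq\Big(\sum_P\|g\|_{L^s(3P)}^s\Big)^{\frac1s}\leq3^d\|g\|_{L^s(\Rd)}.\qedhere
\]
\end{proof}

\section{Matrix weighted Poincar\'e and Sobolev inequalities}\label{Main}

We obtain both theorems from one inequality on convex sets. Let $\Omega\subset\Rd$ be a bounded convex open set of diameter $\rho$, and let $S\subseteq\Omega$ have positive measure. Given $\V f\in C^1(\Omega)$, put $g=\|W^{\frac1p}D\V f\|$ on $\Omega$ and $g=0$ elsewhere.

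\begin{lemma}\label{Rep}
For every $x\in\Omega$,
\[
H(x):=\avg{S}|W^{\frac1p}(x)(\V f(x)-\V f(y))|\,dy\leq\frac{\rho^{d+1}}{|S|}\int_0^1T_{t\rho}\,g(x)\,dt.
\]
\end{lemma}

\begin{proof}
For $y\in S$ and $0<t<1$, the point $z=x+t(y-x)$ lies in $\Omega$ and $|z-x|\leq t\rho$. Since $\|W^{\frac1p}(x)D\V f(z)\|\leq K(x,z)g(z)$, the fundamental theorem of calculus gives
\[
|W^{\frac1p}(x)(\V f(x)-\V f(y))|=\left|\int_0^1W^{\frac1p}(x)D\V f(z)(y-x)\,dt\right|\leq\rho\int_0^1K(x,z)g(z)\,dt.
\]
Average over $y\in S$, and for each $t$ change variables from $y$ to $z$. Then $dy=t^{-d}dz$, and so
\[
H(x)\leq\frac{\rho}{|S|}\int_0^1\frac1{t^d}\int_{|z-x|\leq t\rho}K(x,z)g(z)\,dz\,dt=\frac{\rho^{d+1}}{|S|}\int_0^1T_{t\rho}\,g(x)\,dt.\qedhere
\]
\end{proof}

\begin{theorem}\label{Convex}
Let $q$ and $s$ be given by \eqref{qs}. If $\V f\in C^1(\Omega)$ and $\|W^{\frac1p}D\V f\|\in L^s(\Omega)$, then $\V f$ is integrable on $S$ and
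\begin{multline*}
\left(\avg{\Omega}|W^{\frac1p}(x)(\V f(x)-\V f_S)|^q\,dx\right)^{\frac1q}\\
\leq4\cdot9^d\,\Ap{W}^{\frac1p}\,\frac{\rho^{d+1}}{|S|}\left(\avg{\Omega}\|W^{\frac1p}(x)D\V f(x)\|^s\,dx\right)^{\frac1s}.
\end{multline*}
\end{theorem}

\begin{proof}
By Lemma \ref{Rep}, Minkowski's integral inequality, and Lemma \ref{Avg},
\[
\|H\|_{L^q(\Omega)}\leq2\cdot9^d\,\Ap{W}^{\frac1p}\,\frac{\rho^{d+1}}{|S|}\,\|g\|_{L^s(\Omega)}\int_0^1(t\rho)^{-\theta}\,dt.
\]
By \eqref{theta} and the bound $|\Omega|\leq\rho^d$, the last integral is at most $2\rho^{-\theta}\leq2|\Omega|^{\frac1q-\frac1s}$. In particular $H$ is finite at some point, so $\V f$ is integrable on $S$. It remains only to note that $|W^{\frac1p}(x)(\V f(x)-\V f_S)|\leq H(x)$.
\end{proof}

By \eqref{qs} we have $q-p=p\delta_1$ and $p-s=ps(\frac1{p'}-\frac1{s'})\approx\delta_2$. Hence
\[
\epsilon:=\min\{q-p,\,p-s\}\approx\Ap{W}^{-\max\{1,\frac{p'}{p}\}}.
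\]
Since $s\leq p-\epsilon<p+\epsilon\leq q$, H\"older's inequality shows that it suffices to prove Theorems \ref{Sob} and \ref{Poin} with $q$ in place of $p+\epsilon$ and $s$ in place of $p-\epsilon$. We may assume that $Q$ is open and that the right side is finite.

\begin{proof}[Proof of Theorem \ref{Sob}]
Extend $\V f$ by zero and apply Theorem \ref{Convex} with $\Omega=2Q$ and $S=2Q\setminus Q$. Then $\V f_S=0$, and $\rho^{d+1}/|S|$ is a dimensional multiple of $|Q|^{\frac1d}$. Both integrands vanish outside $Q$, so the averages over $2Q$ are $2^{-d}$ times the averages over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Poin}]
Apply Theorem \ref{Convex} with $\Omega=S=Q$. Again $\rho^{d+1}/|S|$ is a dimensional multiple of $|Q|^{\frac1d}$.
\end{proof}

\section{Sharpness}\label{Sharp}

Power weights, which were also used in \cite{IM} to test the size of $\epsilon$, show that the dependence on $\Ap{W}$ cannot be improved. Let $Q=(-1,1)^d$ and $0<\tau<\frac12$. Take $W=w\,\mathrm{Id}$, so that $\Ap{W}=\Ap{w}$, and $\V f=u\V e$ for a unit vector $\V e$. In this section $q\geq p\geq s\geq1$ denote arbitrary exponents on the left and on the right.

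First let $w(x)=|x|^{\tau-d}$, for which $\Ap{w}\approx\tau^{-1}$. Fix a smooth $0\leq u\leq1$ that equals $1$ for $|x|\leq\frac14$ and $0$ for $|x|\geq\frac12$. Then $w^{\frac1p}|\nabla u|\lesssim1$, while $|u|$ and $|u-u_Q|$ are at least $\frac12$ for $|x|\leq\frac14$. The left side of either inequality is therefore $\gtrsim\tau^{-\frac1p}$, so the constant must be $\gtrsim\Ap{W}^{1/p}$, even when $q=s=p$. Moreover, the left side is finite only if $q(d-\tau)<pd$, which forces $q-p\lesssim\Ap{W}^{-1}$.

Next let $w(x)=|x_1|^{(1-\tau)(p-1)}$, for which $\Ap{w}\approx\tau^{1-p}$. Let $u(x)=\psi(x_1/h)$, where $\psi$ is smooth, odd, and equal to $1$ on $[1,\infty)$. As $h\to0$, the left side of the Poincar\'e inequality stays bounded below, while
\[
\|w^{\frac1p}\nabla u\|_{L^s(Q)}\lesssim h^{\frac1s-\frac1p-\frac\tau{p'}}.
\]
The inequality can thus hold only if $\frac1s-\frac1p\leq\frac\tau{p'}$, which forces $p-s\lesssim\Ap{W}^{-p'/p}$. So the constant has the optimal order in both theorems, and $\epsilon$ has the optimal order in Theorem \ref{Poin} for every $p$.

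\end{document}
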